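\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\ZZ{{\mathbf Z}}
\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\sph{{\mathbf S}^3}

\begin{document}

\title{Hyperbolic links with prescribed isometries\\ and few components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a non-trivial finite group $G$ can always be realized as the full
isometry group of the complement of a hyperbolic link in the $3$-sphere with
$O(|G|\log^2|G|)$ components, and that this order of growth is optimal. The
action is free and its orientation character can be prescribed.
\end{abstract}

\section{Introduction}

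Hyperbolic $3$-manifolds can have arbitrary finite isometry groups. This is due
to Kojima \cite{K} for closed manifolds, and Cooper and Long \cite{CL} obtained
free actions of all finite groups on hyperbolic rational homology spheres. Knot
complements behave differently, since their isometry groups are cyclic or
dihedral. Paoluzzi and Porti \cite{PP} showed that the restriction disappears
for links: any finite group occurs, acting freely, as the
orientation-preserving isometry group of a hyperbolic link complement in
$\sph$.

Their construction comes with no estimate on the size of the link, and they ask
for bounds on its number of components. The problem is thus: \emph{How many
components are needed to realize a given group by isometries?} We know of no
earlier answer. We prove the following result, which also takes
orientation-reversing isometries into account.

\begin{Theorem}\label{thm}
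There is an absolute constant $C$ with the following property. Let $G$ be a
non-trivial finite group, $\ell=\log_2|G|$, and let
$\varepsilon\colon G\to\{\pm1\}$ be any homomorphism. For every integer
$$
k\ \ge\ \tfrac12\,\ell^2+C\ell
$$
there are infinitely many hyperbolic links $L\subset\sph$ with exactly $k|G|$
components, and with pairwise non-homeomorphic complements, such that:
\begin{enumerate}
\item $G$ is the full isometry group of $\sph\setminus L$;
\item $g\in G$ preserves the orientation if and only if $\varepsilon(g)=1$;
\item $G$ acts freely both on $\sph\setminus L$ and on its set of cusps.
\end{enumerate}
If $G$ is solvable of composition length $m$ and $|G|>2$, the same holds for
every $k\ge m(m+1)/2$.
\end{Theorem}

The main theorem of \cite{PP} follows by taking $\varepsilon$ trivial (the
trivial group is realized by an asymmetric knot). Together with the lower
bounds of Proposition~\ref{lower} below, the theorem determines the extremal
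growth of the number of components.

\begin{Corollary}\label{cor}
Let $c(G)$ be the least number of components of a hyperbolic link whose
complement has isometry group $G$. Let $k(G)$ be the least number of orbits of
cusps when moreover $G$ acts freely on the complement and on the cusps. As
$x\to\infty$,
$$
\max_{|G|\le x}c(G)=\Theta(x\log^2x),\qquad
\max_{|G|\le x}k(G)=\tfrac12(\log_2x)^2+O(\log x).
$$
\end{Corollary}

In \cite{PP} one takes a surgery link in a closed $G$-manifold and removes all
its translates, so that each surgery curve costs a whole orbit of cusps. Our
plan is to find all the surgery curves inside a few orbits, which correspond to
the relators of a suitable presentation of $G$. The condition we need is a
variant of the stackability of Brittenham and Hermiller \cite{BH}.

\begin{Definition}
Let $\Gamma$ be a finite connected graph and $\C$ a family of closed edge
paths. Declare some edges to be \emph{known}, and apply repeatedly this rule:
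if a path of $\C$ runs exactly once over an edge $e$, and its other edges are
known, then $e$ becomes known. The pair $(\Gamma,\C)$ is \emph{stackable} if,
starting from some spanning tree, all edges become known.

A presentation of a finite group is \emph{stackable} if its Cayley graph, with
the paths which read the relators, is stackable. It has \emph{size} $(d,r)$ if
it has at most $d$ generators and at most $r$ relators.
\end{Definition}

Here the Cayley graph has an edge from $g$ to $gs$ for each element $g$ and
generator $s$. Relators are non-empty words, possibly unreduced or repeated. A
stackable family of relations makes the Cayley graph simply connected, so it is
automatically a presentation.

Sections~\ref{s:link} and \ref{s:isom} turn a stackable presentation with $k$
relators into a link with $k|G|$ components. As in \cite{PP}, hyperbolicity
comes from the work of Myers and, as in \cite{K} and \cite{PP}, isometries are
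controlled through short geodesics. The difference is that both steps are
carried out without adding any component.

Sections~\ref{s:pres} and \ref{s:rank} provide the presentations; for
non-solvable groups we use the classification of finite simple groups. The
known short presentations of simple groups \cite{BGKLP}, \cite{HS}, \cite{GKKL}
cannot simply be quoted. They are not claimed to be stackable, and they leave
out the Ree groups ${}^2G_2(q)$. For the latter, short presentations have been
announced by Hulpke, Kassabov, Seress and Wilson, but are reported in
\cite{GKL} to be unpublished. We treat the groups of rank one, Ree groups
included, by a counting argument which is independent of these works.

We first explain why the bounds cannot be lowered.

\begin{Proposition}\label{lower}
Let $G$ be a group of isometries of the complement of a hyperbolic link
$L\subset\sph$, with $k$ orbits of cusps.
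\begin{enumerate}
\item If $G$ acts freely on the complement and on the cusps, then
$H_2(G;\ZZ)$ is generated by $k$ elements. In particular
$k\ge\ell(\ell-1)/2$ for $G=(\ZZ/2)^\ell$.
\item If $G=(\ZZ/5)^m$ then, whatever the action, $L$ has at least
$|G|(m-1)(m-2)/150$ components.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $M$ be a $G$-invariant compact exterior of $L$. Its fundamental group is
normally generated by the peripheral subgroups. Recall that if a finite group
has a presentation with $d$ generators and $d+j$ relators, then its $H_2$ is
generated by $j$ elements, and that $H_2((\ZZ/p)^m;\ZZ)$ has rank $m(m-1)/2$.

In the first case $M/G$ is bounded by $k$ tori, and killing their fundamental
groups in $\pi_1(M/G)$ gives $G$. A Dehn filling of $M/G$ is closed, so its
group has a presentation with as many relators as generators. Adding $k$
relators we get $G$.

In the second case $G$ preserves the orientation and point stabilizers are
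cyclic. The stabilizer of a boundary torus acts on it faithfully by
translations, so it has order at most $25$. Thus $M/G$ is an orientable
manifold with $k$ boundary tori, and the branching set is a link in its
interior, say with $s$ components and exterior $N$. The group $G$ is obtained
from $\pi_1N$ by killing the fifth powers of $s$ meridians and $2k$ further
elements. By duality $\dim H_1(N;\FF_5)\ge k+s$ (compare \cite{LLR}), whence
$m\ge s-k$. As $\chi(N)=0$ and $\partial N\ne\emptyset$, the group $\pi_1N$ has
a presentation with one relator fewer than generators. Therefore
$$
m(m-1)/2\le s+2k-1\le m+3k-1,
$$
that is, $k\ge(m-1)(m-2)/6$. Each orbit has at least $|G|/25$ cusps.
\end{proof}

Corollary~\ref{cor} follows by applying this to the largest powers of $5$ and
of $2$ not exceeding $x$. For $\ell\ge2$ we get more precisely
$\ell(\ell-1)/2\le k((\ZZ/2)^\ell)\le\ell(\ell+1)/2$. We do not determine
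$c(G)$ for individual groups. It would be worth knowing whether $k(G)$ is
bounded in terms of the least number of relators of $G$.

\section{Building the links}
\label{s:link}

This section and the next are devoted to the following statement.

\begin{Proposition}\label{realize}
Suppose that the non-trivial finite group $G$ has a stackable presentation with
exactly $k$ relators, in which each generator occurs, with either sign, at
least three times in total. Then, for any $\varepsilon$, the conclusion of
Theorem~\ref{thm} holds for this $k$.
\end{Proposition}

Attach to the $4$-ball a $1$-handle for each generator $s$, orientably if and
only if $\varepsilon(s)=1$. Call $H$ the result and put $N=\partial H$. The
presentation gives a surjection $\pi_1N=\pi_1H\to G$, hence regular covers
$\hat H$ and $\hat N=\partial\hat H$. They are orientable, and $g\in G$ acts on
them with degree $\varepsilon(g)$. The $0$- and $1$-handles of $\hat H$ are the
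vertices and edges of the Cayley graph.

Let $\Sigma\subset N$ be the union of the belt spheres of the $1$-handles.
Cutting $N$ along $\Sigma$ gives a holed $3$-sphere $P$. Say that a
$k$-component link $J\subset N$ is \emph{adapted} if it is transverse to
$\Sigma$ and the crossings of its components with $\Sigma$ spell the $k$
relators, letter by letter. Adapted links exist, since $P$ is connected. An
adapted link remains so if its arcs in $P$ are replaced by any disjoint arcs
joining the same pairs of points. Its components preserve the orientation, and
its preimage $\hat J\subset\hat N$ has $k|G|$ components, freely permuted by
$G$.

\begin{Lemma}\label{sphere}
If $J$ is adapted, then $\hat N\setminus\hat J$ is the complement of a link in
$\sph$ with $k|G|$ components.
\end{Lemma}

\begin{proof}
List the edges $e_1,\dots,e_m$ outside the spanning tree in the order in which
they become known. Let $c_i$ be the component of $\hat J$ corresponding to the
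path used for $e_i$. It runs once over the handle $e_i$, and over no $e_j$ with
$j>i$; in particular the $c_i$ are distinct. The handles of the tree form a
$4$-ball $W_0$. Obtain $W_i$ from $W_{i-1}$ by attaching the handle $e_i$, and
then a $2$-handle along $c_i$ with any framing. These two handles cancel, so
$W_m$ is a $4$-ball. Hence a surgery on $c_1\cup\dots\cup c_m$ turns $\hat N$
into $\sph$. The cores of the surgery and the remaining components of $\hat J$
form the required link.
\end{proof}

To make the link hyperbolic we use Myers' \emph{excellent} manifolds. These are
the compact connected $3$-manifolds, other than the ball, which are
$\mathbf P^2$-irreducible and boundary-irreducible, contain a two-sided proper
incompressible surface, and in which every proper incompressible surface of
zero Euler characteristic is boundary parallel. By Thurston's hyperbolization
theorem, the interior of an excellent manifold bounded by tori is hyperbolic of
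finite volume. We need two results \cite[Theorem 1.1 and Lemma 2.1]{My}.

\begin{itemize}
\item[(M1)] In a compact connected orientable $3$-manifold, a non-empty compact
proper $1$-manifold which meets each boundary sphere at least twice is
homotopic, relative to its boundary, to one with excellent exterior.
\item[(M2)] Let $X'$ be obtained by cutting a compact connected $3$-manifold
$X$ along a two-sided proper surface, and let $F\subset\partial X'$ consist of
the two copies of this surface. Suppose that the components of $X'$ are
excellent, that $F$ and $\overline{\partial X'\setminus F}$ are incompressible,
and that the components of $F$ have negative Euler characteristic. Then $X$ is
excellent.
\end{itemize}

Fix an adapted link $J$ and a ball $B\subset\operatorname{int}P$ missing $J$.
Tie in $B$ a hyperbolic knot $K$ whose complement in $\sph$ has no non-trivial
isometry, for instance $9_{32}$ \cite{HW}. Write a tubular neighborhood of $K$
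in $B$ as $V=A\times[0,4]$, with $A$ an annulus. For $i=1,2,3$ let $K_i$ be the
core of $A\times\{i\}$. Give it the longitude $\lambda_i$ determined by this
annulus and a meridian $\mu_i$, oriented in the same way for the three curves.

Choose disjoint small balls $D_1,D_2\subset\operatorname{int}P\setminus B$,
each meeting $J$ in a trivial arc. Let $Z$ be the exterior in $P$ of
$J\cup D_1\cup D_2\cup K_1\cup K_2\cup K_3$. It has no boundary spheres, so by
(M1) it contains an arc $a$ from $\partial D_1$ to $\partial D_2$ whose
exterior $Z'$ is excellent. The union $D$ of $D_1$, $D_2$ and a regular
neighborhood $\mathcal N(a)$ is a ball meeting $J$ in two arcs. Using (M1)
again, replace them by two arcs which join the same pairs of points and have
excellent exterior in $D$. This gives an adapted link $J'$.

Finally, let $K_4\subset\partial D$ be the boundary of the disc
$D_1\cap\mathcal N(a)$. Give it a meridian $\mu_4$ and the longitude
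$\lambda_4$ determined by $\partial D$, which is also the one determined by the
disc.

\begin{Lemma}\label{hyp}
The complement of $J'\cup K_1\cup\dots\cup K_4$ in $N$ is hyperbolic.
\end{Lemma}

\begin{proof}
Cut the exterior of this link along its intersection with
$\Sigma\cup\partial D$. The two pieces are homeomorphic to $Z'$ and to the
exterior of the arcs in $D$, so they are excellent. Each sphere of $\Sigma$
contributes a planar surface with at least three boundary curves, by the
hypothesis on the generators, and $\partial D$ contributes two pairs of pants.
The rest of the boundary of the pieces consists of annuli and tori. None of
these surfaces is a disc and the pieces have incompressible boundary, so all of
them are incompressible. Now apply (M2).
\end{proof}

We get rid of the four auxiliary curves by surgery. Put
$$
p_1(n)=n,\qquad p_2(n)=n^2,\qquad p_3(n)=-n-n^2,\qquad p_4(n)=n^3 .
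$$

\begin{Lemma}\label{twist}
Surgery on $K_1,\dots,K_4$ with slopes $\mu_i+p_i(n)\lambda_i$ turns $(N,J')$
into a pair $(N,J_n)$ with $J_n$ adapted.
\end{Lemma}

\begin{proof}
For $i\le3$, the surgery on $K_i$ amounts to cutting $V$ along $A\times\{i\}$
and regluing by the $p_i(n)$-th power of a Dehn twist of $A$. Since
$p_1+p_2+p_3=0$, the result is homeomorphic to $V$ relative to the boundary.
The surgery on $K_4$ is a twist along a disc disjoint from $B$, so it gives
back a ball around this disc, again relative to the boundary. The total effect
is thus to replace the arcs of $J'$ in $P$ by other arcs joining the same pairs
of points.
\end{proof}

By Lemma~\ref{sphere}, $M_n=\hat N\setminus\hat J_n$ is the complement of a
link in $\sph$ with $k|G|$ components. The group $G$ acts freely on it and on
its ends, with orientation character $\varepsilon$.

Let $M^*$ be $\hat N\setminus\hat J'$ minus the preimage of an open tubular
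neighborhood of $K_1\cup\dots\cup K_4$. Its interior is hyperbolic by
Lemma~\ref{hyp}. Above each $K_i$ it has $|G|$ boundary tori, which we say have
\emph{index} $i$. They are permuted transitively by $G$ and carry the lifted
bases $(\mu_i,\lambda_i)$. The manifold $M_n$ is a $G$-invariant Dehn filling
of $M^*$.

By Thurston's hyperbolic Dehn filling theorem \cite{T}, $M_n$ is hyperbolic for
large $n$. The structure is determined by the filling slopes, so $G$ acts by
isometries. Moreover the cores of the filling are geodesics whose lengths tend
to $0$, while the lengths of all other primitive closed geodesics stay bounded
away from $0$. In particular the $M_n$ fall into infinitely many homeomorphism
classes.

\section{Ruling out further isometries}
\label{s:isom}

Take $n$ large and let $\varphi$ be any isometry of $M_n$. It has finite order
and permutes the cores of the filling. So it preserves the complement of thin
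tubes of equal radii around them, which we identify with $M^*$, and it maps the
flat boundary tori isometrically to one another.

\begin{Lemma}\label{matrix}
For all large $n$, every such $\varphi$ preserves the indices of the boundary
tori and maps the basis $(\mu_i,\lambda_i)$ of each torus to $\pm$ the basis of
its image.
\end{Lemma}

\begin{proof}
By Mostow--Prasad rigidity $\operatorname{Out}(\pi_1M^*)$ is finite. Hence the
maps induced by self-homeomorphisms of $M^*$ between the first homology groups
of boundary tori are given by finitely many matrices. If $\varphi$ takes a
torus of index $i$ to one of index $j$, with matrix $X$, then
$$
X\begin{pmatrix}1\\p_i(n)\end{pmatrix}
=\pm\begin{pmatrix}1\\p_j(n)\end{pmatrix},
$$
since $\varphi$ respects the filling slopes. For given $X$, $i$, $j$ and sign,
this either holds for finitely many $n$ or is an identity of polynomials. The
$p_i$ have no constant term and no two are proportional, so an identity forces
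$i=j$ and $X=\pm I$.
\end{proof}

This allows us to let $\varphi$ act on a different filling, in which the knot
$K$ reappears. Let $Y$ be obtained from $M^*$ by filling the tori of indices
$2$, $3$ and $4$ along $\mu_2$, $\mu_3$ and $\lambda_4$ respectively. The map
$\varphi$ is affine on these tori and respects these slopes, so it extends
radially to a homeomorphism of $Y$ of finite order. Composing first with an
element of $G$, we may assume that $\varphi$ preserves a torus $T$ of index
$1$.

\begin{Lemma}\label{identity}
The isometry $\varphi$ is the identity.
\end{Lemma}

\begin{proof}
In $Y/G$, the solid torus which replaces $K_4$ contains a $2$-handle attached
to $Z'$ along a meridian of the arc $a$. The union of $Z'$ and this handle is a
copy of $Z$. Since $K_2$ and $K_3$ have been filled trivially, $Y/G$ contains a
copy of the exterior of $K_1$ in the ball $B$. This copy lifts to $Y$, because
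loops in $Z'\subset P$ map trivially to $G$. So $T$ is the boundary of a
connected summand of $Y$ homeomorphic to the exterior of $K$ in $\sph$, and
$$
\pi_1Y=\Gamma*\Gamma',\qquad \Pi=\pi_1T\subset\Gamma,
$$
where $\Gamma$ is the group of $K$. The group $\Gamma$ is freely indecomposable
and non-cyclic, has trivial center and no outer automorphisms, and $\Pi$ is its
own normalizer in $\Gamma$.

In the universal cover of $Y$, let $\tilde T$ be the plane above $T$ with
stabilizer $\Pi$. Let $\tilde\varphi$ be a lift of $\varphi$ preserving
$\tilde T$. It normalizes $\pi_1Y$ and $\Pi$. By Kurosh's theorem,
$\tilde\varphi\Gamma\tilde\varphi^{-1}$ lies in a conjugate of a factor. As it
contains $\Pi$, it lies in $\Gamma$. The same holds for $\tilde\varphi^{-1}$,
so $\tilde\varphi$ normalizes $\Gamma$. It acts on $\Gamma$ as conjugation by
an element which normalizes $\Pi$, and hence belongs to $\Pi$. Changing the
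lift, we may assume that $\tilde\varphi$ centralizes $\Gamma$.

Some positive power of $\tilde\varphi$ is a deck transformation. This power
lies in $\Pi$ and is central in $\Gamma$, so it is trivial. On the Euclidean
plane $\tilde T$, the isometry $\tilde\varphi$ commutes with the lattice $\Pi$,
so it is a translation. Having finite order, it is the identity there. Thus
$\varphi$ fixes $T$ pointwise and preserves its sides in $M_n$, and the lemma
follows.
\end{proof}

Hence $\operatorname{Isom}(M_n)=G$ for all large $n$, and
Proposition~\ref{realize} is proved. \qed

\section{Finding small stackable presentations}
\label{s:pres}

\begin{Proposition}\label{pres}
There is a constant $C_0$ such that every finite group $G$ has a stackable
presentation of size $(\ell,\frac12\ell^2+C_0\ell)$, where $\ell=\log_2|G|$.
\end{Proposition}

We begin by checking that two classical ways of assembling presentations, from
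extensions and from actions on complexes (see \cite{BGKLP} and \cite{Br}),
preserve stackability.

\begin{Lemma}\label{ext}
If a normal subgroup $R$ of $G$ and the quotient $Q=G/R$ have stackable
presentations of sizes $(d_1,r_1)$ and $(d_2,r_2)$, then $G$ has one of size
$(d_1+d_2,\,r_1+r_2+d_1d_2)$.
\end{Lemma}

\begin{proof}
Take the generators $s$ of $R$ and lifts $t$ of the generators of $Q$. The
relations are those of $R$, the relations $st=tu_{s,t}$, and a relation
$w(t)=u_w$ for each relator $w$ of $Q$. Here $u_{s,t}$ and $u_w$ are suitable
words in the generators of $R$.

The Cayley graph of $G$ projects to that of $Q$, and the fibers over vertices
are copies of that of $R$. Form a spanning tree from a copy of the tree of $R$
in each fiber and one edge above each edge of the tree of $Q$. The relations of
$R$ make all edges in the fibers known. After this, once an edge above an edge
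$e$ of $Q$ is known, the relations $st=tu_{s,t}$ make all edges above $e$
known. The relations $w(t)=u_w$ now allow us to repeat each step of the process
for $Q$.
\end{proof}

The presentation $\langle s\mid s^p\rangle$ is stackable. By Lemma~\ref{ext}, a
solvable group of composition length $m$ therefore has a stackable presentation
with $m$ generators and $m(m+1)/2$ relators. If the group has order greater
than $2$, each generator occurs at least three times in it. Indeed a generator
occurs $p\ge2$ times in its power relation and, if $m\ge2$, also in a relation
$st=tu_{s,t}$.

\begin{Lemma}\label{action}
Let $G$ act transitively on the vertices of a finite connected simplicial graph
$\Gamma$. Let $\C$ be a union of $f$ orbits of cycles, with $(\Gamma,\C)$
stackable. Suppose that there are $e$ orbits of oriented edges, whose
stabilizers are generated by at most $h$ elements. If the stabilizer $B$ of a
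vertex $o$ has a stackable presentation of size $(d,r)$, then $G$ has one of
size $(d+e,\,r+e(h+1)+f)$.
\end{Lemma}

\begin{proof}
Add to the generators of $B$ elements $t_1,\dots,t_e$ such that the $(o,t_io)$
represent the orbits of oriented edges. Put $B_i=B\cap t_iBt_i^{-1}$. The map
$g\mapsto go$ projects the Cayley graph to $\Gamma$, collapsing the cosets
$gB$. The edges above the oriented edge $g(o,t_io)$ are the $t_i$-edges
starting in $gB_i$. Any edge path in $\Gamma$ can be lifted, by choosing an
edge above each of its oriented edges and joining these inside the cosets. So
the Cayley graph is connected, and closed paths have closed lifts. Take as
relations:
\begin{itemize}
\item[(a)] those of $B$;
\item[(b)] for each $i$ and each generator $b\neq1$ of $B_i$, the relation
$bt_i=t_ib'$, with $b$ and $b'$ written in the generators of $B$;
\item[(c)] for each $i$, the word read on a closed lift of the path
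$(o,t_io,o)$;
\item[(d)] for each orbit in $\C$, the word read on a closed lift of one of its
cycles.
\end{itemize}
Form a spanning tree from a copy of the tree of $B$ in each coset and one edge
above each edge of the tree of $\Gamma$. By (a), the edges in the cosets become
known. By (b) and (c), once an edge above an edge of $\Gamma$ is known, so are
all edges above it, for both orientations. By (d), we can repeat each step of
the process for $(\Gamma,\C)$.
\end{proof}

The last ingredient will be proved in Section~\ref{s:rank}.

\begin{Proposition}\label{rankone}
There is a constant $C_1$ with the following property. Let $G$ be one of
$PSL_2(q)$, $PSU_3(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, in its natural
$2$-transitive action on a set $\Omega$. There is a union $\Delta$ of at most
$C_1\log_2|\Omega|$ orbits of triangles in the complete graph on $\Omega$ which
makes all edges known, starting from the edges at any one vertex.
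\end{Proposition}

\noindent\emph{Proof of Proposition~\ref{pres}.}
The required bounds pass to extensions by Lemma~\ref{ext}, because
$\frac12\ell_1^2+\frac12\ell_2^2+\ell_1\ell_2=\frac12(\ell_1+\ell_2)^2$. So we
may assume that $G$ is simple and non-abelian. Any finite group has a stackable
presentation on at most $\ell$ generators: use one relator for each edge
outside a spanning tree. Enlarging $C_0$, we may thus disregard finitely many
groups. By the classification, we are left with alternating groups and groups
of Lie type.

For $n\ge5$, let $A_n$ act on the complete graph with $n$ vertices, and let
$\C$ consist of all triangles. Lemma~\ref{action} applies with $B=A_{n-1}$,
$e=f=1$ and $h=2$. Starting from the solvable group $A_4$, we get a
presentation of size $(n-1,4(n-1))$, and $n-1\le\ell$.

Let $G$ be of Lie type and let $\Gamma$ be the chamber graph of its building,
of rank $l$. We use the following standard facts (see \cite{Ca}, \cite{AB}).
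The stabilizer $B$ of a chamber $o$ is solvable. The group $G$ is transitive on
ordered pairs of chambers at any given Weyl distance. The stabilizer of a panel
induces on it a group containing one of the permutation groups of
Proposition~\ref{rankone}.

Let $m_i\ge2$ be the number of chambers in a panel of type $i$, and let
$b=\log_2|B|$. The galleries issuing from $o$ with strictly increasing types
have distinct endpoints, so $\prod m_i\le[G:B]$. Hence
$$
b+l\le\ell,\qquad \sum_i\log_2m_i\le\ell .
$$

Put in $\C$ the triangles given by Proposition~\ref{rankone} in one panel of
each type, with their translates. This makes at most $C_1\ell$ orbits. For
$i\ne j$, add the cycles formed by the two minimal galleries between opposite
chambers of a residue of type $\{i,j\}$. This makes $l(l-1)/2$ more orbits.

We check that $(\Gamma,\C)$ is stackable. Choose a tree joining each chamber
$c\ne o$ to a neighbor $c'$ closer to $o$. Suppose that all edges in the ball
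of radius $\rho$ about $o$ are known, and let $c$ be at distance $\rho+1$. A
panel has a unique chamber closest to $o$, and its other chambers are one step
further. So any other neighbor $c''$ of $c$ at distance $\rho$ is joined to $c$
by an edge whose type $j$ differs from the type $i$ of $cc'$. Then $c$ is
opposite to the projection of $o$ in its $\{i,j\}$-residue. The two minimal
galleries from this projection to $c$ end with $c'c$ and $c''c$, and otherwise
lie in the ball. Hence $c''c$ becomes known. Finally, an edge with both ends at
distance $\rho+1$ lies in a panel whose closest chamber is at distance $\rho$.
The edges at that chamber are now known, so the triangles make the whole panel
known.

Apply Lemma~\ref{action} with $e=l$, $h=b$ and a presentation of $B$ of size
$(b,b(b+1)/2)$. We get at most $b+l\le\ell$ generators, and the number of
relators is at most
$$
\frac{b(b+1)}2+l(b+1)+\frac{l(l-1)}2+C_1\ell
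=\frac{(b+l)(b+l+1)}2+C_1\ell .
$$
This does not exceed $\frac12\ell^2+(C_1+\frac12)\ell$. \qed

\bigskip

\noindent\emph{Proof of Theorem~\ref{thm}.}
Let $C=C_0+1$. The presentation of Proposition~\ref{pres} has fewer than $k$
relators. Bring their number to $k$ by adding copies of the word
$\prod_s ss^{-1}ss^{-1}$, where $s$ runs over the generators, and apply
Proposition~\ref{realize}. In the solvable case start from the presentation
described after Lemma~\ref{ext}, in which each generator already occurs three
times. \qed

\section{Dealing with the groups of rank one}
\label{s:rank}

We now prove Proposition~\ref{rankone}. For triangles chosen independently at
random, this process was studied by Kor\'andi, Peled and Sudakov \cite{KPS},
who found that the threshold density has order $|\Omega|^{-1/2}$. An orbit of a
Ree group has density at most of order $|\Omega|^{-2/3}$. We shall make up for
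this by a special choice of the first orbit.

The group $PSL_2(q)$ has at most two orbits of triangles, and we take them all.
We do likewise for bounded $q$. So we consider the three other families, with
$q$ large. Write $\Omega=U\cup\{\infty\}$, where the stabilizer of $\infty$ is
$U\rtimes T$, with $U$ acting on itself by right translations and $T$ by
automorphisms. Put $n=|U|$. Let $\eta$ be the proportion of elements of $T$,
the identity included, which fix a non-trivial element of $U$. By transitivity
it is enough to start from the edges at $\infty$.

A \emph{type} is the orbit $[x,y,z]$ of an ordered triple of distinct points.
Let $\pi$ be the probability measure on types given by a uniformly chosen
triple. For $x\ne y$, exactly $(n-1)\pi(\alpha)$ points $z$ satisfy
$[x,y,z]=\alpha$. Through $u\mapsto[\infty,1,u]$, types correspond to
$T$-orbits in $U\setminus\{1\}$.

To \emph{add} a type is to put its triangles in $\Delta$. At each stage, the
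set of edges made known by $\Delta$ is invariant under $U\rtimes T$. We can
thus call the type $[\infty,x,y]$ \emph{known} when the edge $xy$ is. An added
type is known.

\begin{Lemma}\label{start}
We have $\eta\to0$ as $q\to\infty$. For large $q$, one can add a single type so
that the known types have measure at least $\eta/10$.
\end{Lemma}

\begin{proof}
For the first two families see \cite[Section 7.7]{DM}. In ${}^2B_2(q)$ we have
$n=q^2$, $|T|=q-1$, and $T$ acts freely on $U\setminus\{1\}$. So
$\eta=1/(q-1)$, and every type has measure $1/(q+1)$.

In $PSU_3(q)$, the $q^3$ elements of $U$ are the pairs $(a,b)\in\FF_{q^2}^2$
with $a^{q+1}+b+b^q=0$. The group $T$ has index $1$ or $3$ in $\FF_{q^2}^*$ and
acts by $(a,b)\mapsto(ta,t^{q+1}b)$. A non-trivial fixed point requires
$t^{q+1}=1$, so $\eta\le3/(q-1)$. A type with $a\ne0$ has measure
$|T|/(q^3-1)\ge1/(3(q+1))$.

For ${}^2G_2(q)$ we use Tits' description \cite[Theorem 1.1]{DW}. Let $\theta$
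be the automorphism of $\FF_q$ with $x^{\theta^2}=x^3$. Then $U=\FF_q^3$, with
center $Z=\{(0,0,c)\}$ and a product of the form
$$
(a,b,c)(x,y,z)=(a+x,\ b+y+ax^\theta,\ *).
$$
The group $T=\FF_q^*$ acts by
$(a,b,c)\mapsto(ta,t^{\theta+1}b,t^{\theta+2}c)$. There is an element
$\omega\in G$ which exchanges $\infty$ with $1=(0,0,0)$ and satisfies
$\omega(0,0,c)=(c^{\theta-2},0,-c^{-1})$ for $c\ne0$.

As exponents, $(\theta+1)(\theta-1)=2$ and $(\theta+2)(\theta-2)=-1$. It
follows that only $t=\pm1$ can have non-trivial fixed points, so
$\eta\le2/(q-1)$. It also follows that $T$ is transitive on $Z\setminus\{1\}$,
and that $\omega(Z)$ consists of $\infty$ and one point $y_t=(t,0,*)$ for each
$t\in\FF_q^*$.

The triples $(\infty,z,z')$ with $z\ne z'$ in $Z$ all have the same type, which
we add. Applying $\omega$, we see that $\Delta$ contains every triangle formed
by $1$ and two points of $\omega(Z)$. The triangles $\{1,\infty,y_t\}$ make the
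edges from $1$ to the $y_t$ known. The triangles $\{1,y_s,y_t\}$ then make the
edges $y_sy_t$ known. So, for $s\ne t$, the edge from $1$ to
$$
y_ty_s^{-1}=(t,0,*)(-s,s^{\theta+1},*)=\bigl(t-s,\ -s^\theta(t-s),\ *\bigr)
$$
is known. This element determines $s$ and $t$. Hence the known types have
measure at least $(q-1)(q-2)/(q^3-1)$.
\end{proof}

The rest of the proof is the same for the three families. It rests on a second
moment estimate.

\begin{Lemma}\label{moment}
Let $\D$ be a set of types of measure $\delta>0$. Choose uniformly a quadruple
$(p,x,z,y)$ of distinct points with $[p,z,y]\in\D$, and put $\alpha=[p,x,z]$,
$\beta=[p,x,y]$. Let $\rho$ be the density of the law of $(\alpha,\beta)$ with
respect to $\pi\otimes\pi$. Then the expectation of $\rho(\alpha,\beta)$ is
$$
\int\rho^2\,d(\pi\otimes\pi)\le
\Bigl(\frac n{n-2}\Bigr)^2\Bigl(1+\frac\eta\delta\Bigr).
$$
\end{Lemma}

\begin{proof}
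Let $D\subset U\setminus\{1\}$ be the $T$-invariant set corresponding to $\D$,
so that $|D|=\delta(n-1)$. By $2$-transitivity we may take
$(p,x,z,y)=(\infty,1,u,du)$. Here $(u,d)$ is uniform among the $(n-2)|D|$ pairs
in $U\times D$ with $u\ne1$ and $du\ne1$. Let $\nu(u,d)$ be the proportion of
$t\in T$ such that
$$
t(du)u^{-1}=t(d)\,t(u)u^{-1}\in D .
$$
The number of pairs giving the same $(\alpha,\beta)$ as $(u,d)$ is $\nu(u,d)$
times the product of the sizes of the $T$-orbits of $u$ and of $du$. Hence
$$
\rho(\alpha,\beta)=\frac{(n-1)^2}{(n-2)|D|}\,\nu(u,d).
$$
If $t$ fixes no non-trivial element, then $u\mapsto t(u)u^{-1}$ is a bijection
of $U$. So for each $d$ we have $\sum_u\nu(u,d)\le|D|+\eta n$. The expectation
of $\nu$ is therefore at most $(|D|+\eta n)/(n-2)$, which gives the bound.
\end{proof}

Put $\kappa=120$.

\begin{Lemma}\label{grow}
By adding $O(\log n)$ types we can make the known types have measure at least
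$1/(8\kappa)$.
\end{Lemma}

\begin{proof}
Let $\D$ be the set of known types given by Lemma~\ref{start}; it stays fixed
during this proof. Consider the random quadruple of Lemma~\ref{moment}, and put
also $\gamma=[y,x,z]$. Taking $p=\infty$, we see that for each such quadruple:
\begin{equation}\label{rule}
\text{if $\alpha$ is known and $\gamma$ is added, then $\beta$ is known.}
\end{equation}
Indeed the edges $xz$ and $zy$ are known and the triangle $\{x,y,z\}$ is in
$\Delta$.

For large $q$, the expectation of $\rho(\alpha,\beta)$ is at most $12$. The
same holds for $\rho'(\beta,\gamma)$, where $\rho'$ is the density of
$(\beta,\gamma)$. To see this, apply Lemma~\ref{moment} to the quadruple
$(y,x,p,z)$. It is uniform subject to $[y,p,z]$ lying in a set of the same
measure as $\D$, and $[y,x,p]\mapsto[p,x,y]$ is a measure-preserving bijection
of types.

Edges are not oriented, so exchanging $y$ and $z$ preserves the law of the
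quadruple; it exchanges $\alpha$ and $\beta$. Call a quadruple \emph{good} if
the inequalities $\rho(\alpha,\beta)\le\kappa$ and
$\rho'(\beta,\gamma)\le\kappa$ hold both for it and for the exchanged
quadruple. By Markov's inequality, $\PP(\text{good})\ge1-4/10>1/2$.

We claim that there is a non-empty set $\K$ of types such that
\begin{equation}\label{core}
\PP(\text{good},\ \alpha=\alpha_0,\ \beta\in\K)\ge\pi(\alpha_0)/4
\quad\text{for all }\alpha_0\in\K .
\end{equation}
Start with all types and, as long as some $\alpha_0$ violates (\ref{core}),
delete it. By symmetry, this lowers $\PP(\text{good},\ \alpha,\beta\in\K)$ by
at most $\pi(\alpha_0)/2$. The total loss is at most $1/2$, so some types
remain.

Add one type of $\K$. Let $S$ be the set of known types in $\K$, so that
$\pi(S)\ge1/n$, and suppose that $\pi(S)\le1/(8\kappa)$. By (\ref{core}) and
the bound on $\rho$,
$$
\PP(\text{good},\ \alpha\in S,\ \beta\in\K\setminus S)
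\ge\pi(S)/4-\kappa\,\pi(S)^2\ge\pi(S)/8 .
$$
By the bound on $\rho'$, the pairs $(\beta,\gamma)$ occurring in this event
form a set of $\pi\otimes\pi$-measure at least $\pi(S)/(8\kappa)$. So there is
a type $\gamma_0$ such that the $\beta$ occurring with it have measure at least
$\pi(S)/(8\kappa)$. By (\ref{rule}), adding $\gamma_0$ multiplies $\pi(S)$ by
at least $1+1/(8\kappa)$. After $O(\log n)$ such steps, $\pi(S)$ exceeds
$1/(8\kappa)$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{rankone}.}
Say that a type $[\infty,x,z]$ is \emph{$c$-rich} if at least $c(n-1)$ points
$y\in U$ are joined to both $x$ and $z$ by known edges. A type drawn according
to $\pi$ is then of the form $[x,z,y]$, for such a $y$, with probability at
least $c$. In that case adding it makes $xz$ known. There are fewer than $n$
types, so by the union bound some choice of $\lceil c^{-1}\ln n\rceil$ types
makes all $c$-rich types known.

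Now let $\D$ be the set of known types given by Lemma~\ref{grow}, of measure
$\delta\ge1/(8\kappa)$. Let $\E$ be the set of types which are not
$\delta^2/4$-rich. For the random quadruple of Lemma~\ref{moment}, counting
with $p$ and $x$ fixed gives
$$
\PP(\alpha\in\E,\ \beta\in\D)\le
\frac{\pi(\E)(n-1)\cdot\delta^2(n-1)/4}{(n-2)\,\delta(n-1)}
\le\frac{\pi(\E)\,\delta}2 .
$$
By the Cauchy--Schwarz inequality,
$$
\frac{\pi(\E)\,\delta}2\le\int_{\E\times\D}(1-\rho)
\le\bigl(\pi(\E)\,\delta\bigr)^{1/2}\Bigl(\int\rho^2-1\Bigr)^{1/2}.
$$
Since $\eta\to0$ and $\delta$ is bounded below, Lemma~\ref{moment} shows that
$\int\rho^2\to1$ as $q\to\infty$. Hence $\pi(\E)\le1/4$ for large $q$.

After adding $O(\log n)$ more types, all types outside $\E$ are known. Each
point of $U$ is then joined by known edges to at least $\frac34(n-1)$ points of
$U$, so every type is $\frac13$-rich. A last addition of $O(\log n)$ types
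makes all edges known. \qed

\end{document}
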